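\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\pc}{p_{\mathrm c}}
\newcommand{\ac}{\alpha_{\mathrm c}}
\newcommand{\N}{\mathbb N}

\title{Exact critical exponents for bootstrap percolation\\ on the Hamming torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider bootstrap percolation with a fixed threshold $\theta$ on the Hamming torus $\{1,\dots,n\}^d$, and let $\pc(i,d)$ be the initial density at which an $i$-dimensional subgraph becomes likely to open. Gravner, Hoffman, Pfeiffer and Sivakoff proved that $\pc(i,d)=n^{-1-2/\theta-\Theta(\theta^{-3/2})}$ for $i\ge2$ and large $\theta$. We determine $\pc(i,d)$ up to a constant factor in three cases: for $i=2$ and all $\theta$ and $d$; for $d=3$ and all $\theta$; and for all $2\le i\le d$ once $\theta$ is large in terms of $d$. In the last case the exponents for $i=2,\dots,d-1$ are distinct, with gaps of order $\theta^{-3/2},\theta^{-7/4},\theta^{-15/8},\dots$. For all remaining parameters we prove that the critical exponent exists.
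\end{abstract}

\section{Introduction}

In bootstrap percolation with threshold $\theta$, a set of open vertices of a graph grows in discrete time. Open vertices stay open, and a closed vertex opens once $\theta$ of its neighbors are open. The model goes back to Chalupa, Leath and Reich \cite{CLR}. The initial set $A$ contains each vertex independently with probability $p$, and one asks how large $p$ must be for the open set to take over a large graph. On the nearest-neighbor lattice $[n]^d$, where $[n]=\{1,\dots,n\}$ and $2\le\theta\le d$, the critical density decays more slowly than any power of $n$ and the transition is sharp \cite{AL,Hol,BBDM}.

The \emph{Hamming torus} also has vertex set $[n]^d$, but two vertices are adjacent whenever they differ in exactly one coordinate. Fixing $d-i$ coordinates gives an $i$-dimensional subgraph, which we call an \emph{$i$-face}. Let $\pc(i,d)$ be the density at which the probability that some $i$-face eventually opens equals $1/2$. We keep $d$ and $\theta$ fixed and let $n\to\infty$.

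Gravner, Hoffman, Pfeiffer and Sivakoff \cite{GHPS} introduced this problem. They solved it for $d=2$ and showed that $\pc(1,d)=\Theta(n^{-1-d/\theta})$ for $d,\theta\ge3$. For $i\ge2$, $d\ge3$ and large $\theta$, their Theorems 2.4 and 2.5 give
\begin{equation}\label{old}
\pc(i,d)=n^{-1-2/\theta-\Theta(\theta^{-3/2})}.
\end{equation}
When $i=2$, they place the coefficient of $\theta^{-3/2}$ between $\sqrt{8(d-2.1)}$ and $4d^2+3$. For $d=3$ they found the exponent when $\theta\in\{2,\dots,7,9,11\}$. Their Questions 9.1--9.3 ask whether the coefficient in \eqref{old} exists, whether $\pc(2,d)$ and $\pc(d,d)$ can have different exponents when $\theta>2$, and what the remaining three-dimensional exponents are.

Slivken \cite{Sli} then treated $\theta=2$ in all dimensions. Gravner, Sivakoff and Slivken \cite{GSS} computed the power law for the probability that an isolated Hamming plane fills. Balister, Bollob\'as, Lee and Narayanan \cite{BBLN} found the critical probability for the related line percolation model in dimensions two and three, and Kang, Missethan and Schmid \cite{KMS} studied $\theta=2$ with growing dimension. We know of no improvement of \eqref{old}.

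In this paper we replace \eqref{old} by an exact exponent and answer the three questions. It is not hard to open a face using only the vertices inside it. The difficulty is that a face is also helped from outside, and the same initial vertices may be used many times. We handle this with a larger process in which every initial vertex is used at most once, and which nevertheless has the same critical exponent.

\section{Statement of results}

Let $P_i(p)$ be the probability that some $i$-face eventually opens. We call $\alpha$ the \emph{exact exponent} for $(i,d)$ if the functions
\[
\underline G(a)=\liminf_{n\to\infty}P_i(an^{-\alpha}),\qquad
\overline G(a)=\limsup_{n\to\infty}P_i(an^{-\alpha})
\]
satisfy $0<\underline G(a)\le\overline G(a)<1$ for every $a>0$, and if $\overline G(a)\to0$ as $a\to0$ and $\underline G(a)\to1$ as $a\to\infty$. In that case $\pc(i,d)=\Theta(n^{-\alpha})$ and the transition is not sharp.

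For $\eps>0$ and integers $t$, define
\begin{equation}\label{beta}
\beta_2(t)=\sum_{j=1}^t\bigl(\eps\lceil j/2\rceil-1\bigr)_+,\qquad
\beta_{k+1}(t)=\sum_{j=1}^t\bigl(\beta_k(j)-1\bigr)_+\quad(k\ge2),
\end{equation}
where empty sums are zero. As a function of $\eps$, the quantity $\beta_i(\theta)$ is continuous, unbounded, zero near $0$, and strictly increasing where it is positive. So for $2\le i<d$ there is a unique $\eps=\eps(i,d)$ with
\[
\beta_i(\theta)=d-i .
\]
We also put $\eps(d,d)=\eps(d-1,d)$ for $d\ge3$.

Our first theorem has no restriction on the threshold or the dimension.

\begin{theorem}\label{planes}
For all $d\ge3$ and $\theta\ge2$, the exact exponent for $(2,d)$ is
\[
1+\eps(2,d)=1+\min_{1\le q\le\theta}\ \frac{d-2+q}{\sum_{j=\theta-q+1}^{\theta}\lceil j/2\rceil}.
\]
When $d=3$, this is also the exact exponent for $(3,3)$.
\end{theorem}

This answers Question 9.3 of \cite{GHPS}. For $d=3$ and $\theta=8,10,12,13,14$ the exponents are $19/14$, $23/18$, $27/22$, $35/29$ and $31/26$. The first three are the lower bounds in Table 1 of that paper. For large thresholds we can handle faces of every dimension.

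\begin{theorem}\label{main}
For every $d\ge3$ there is a $\theta_0(d)$ such that, for all $\theta\ge\theta_0(d)$ and $2\le i\le d$, the exact exponent for $(i,d)$ is $1+\eps(i,d)$.
\end{theorem}

\begin{corollary}\label{expansion}
Fix $d\ge3$ and $2\le i\le d$. As $\theta\to\infty$, the exact exponent for $(i,d)$ is
\[
\ac(i,d)=1+\frac2\theta+\frac{2}{\theta^2}\Biggl(\sum_{k=2}^{i-1}(2\theta)^{2^{1-k}}+\sqrt{d-i}\,(2\theta)^{2^{1-i}}\Biggr)+O(\theta^{-2}).
\]
In particular, $\ac(2,d)>\ac(3,d)>\dots>\ac(d-1,d)=\ac(d,d)$ for large $\theta$.
\end{corollary}

Thus the coefficient of $\theta^{-3/2}$ in \eqref{old} is $\sqrt{8(d-2)}$ for $i=2$ and $\sqrt8$ for every $i\ge3$, which answers Question 9.1. The corollary also answers the first part of Question 9.2: for every $d\ge4$ and large $\theta$, planes open at a polynomially smaller density than the whole torus does.

\begin{remark}
The second part of Question 9.2 asks whether this separation holds for all $\theta>2$ and $d\ge4$. It does not. For $d=4$, $\theta=3$ and $\eps=5/4$ we have $\beta_2(3)=2$ and $\beta_3(3)=1$. By Theorem~\ref{planes} and Lemma~\ref{upper} below, $\pc(2,4)$ and $\pc(4,4)$ are then both of order $n^{-9/4}$.
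\end{remark}

\begin{remark}\label{needed}
Theorem~\ref{main} needs some hypothesis on $\theta$. For $\theta=2$ we have $1+\eps(4,7)=4$, whereas Slivken \cite{Sli} proved that the critical exponent for $(4,7)$ is $13/3$.
\end{remark}

For the remaining parameters we have no closed formula, but the exponent still exists. For $S\subseteq\N^d$, let $\Lambda(S)$ be the set of pairs $(j,x)$ such that some vertex of $S$ has $j$th coordinate $x$. Let $\mathcal S_i$ be the family of finite sets from which the dynamics on the infinite Hamming graph $\N^d$ opens an $i$-face.

\begin{theorem}\label{exist}
For all $\theta\ge1$ and $1\le i\le d$, we have $\pc(i,d)=n^{-\alpha^*+o(1)}$, where
\[
\alpha^*=\sup_{S\in\mathcal S_i}\ \min_{\emptyset\ne S'\subseteq S}\frac{|\Lambda(S')|}{|S'|}.
\]
\end{theorem}

This is an analogue of a recent theorem of Kolesnik, Makai, Nenadov, P\'erez-Gim\'enez, Pra{\l}at and Zhukovskii \cite{KMN} on graph bootstrap percolation, and our proof adapts their lower bound argument. A similar variational formula for $d=2$ appears in \cite{GSS}.

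Section~\ref{s-upper} proves the upper bounds on $\pc$ and reduces the lower bounds to a deterministic statement. Section~\ref{s-process} constructs the larger process. We use it to prove Theorem~\ref{planes} in Section~\ref{s-planes}, and Theorem~\ref{main} and Corollary~\ref{expansion} in Section~\ref{s-high}. Section~\ref{s-exist} proves Theorem~\ref{exist}, and Section~\ref{s-open} lists what remains open.

We finish with some terminology. A set \emph{spans} a face if the dynamics started from that set opens every vertex of the face. A face is \emph{internally spanned} if the initial vertices inside it span it. We write $\sigma_t(k,p)$ for the probability that $[n]^k$ is spanned when the threshold is $t$.

A pair $(j,x)$, consisting of a direction and a coordinate value, is a \emph{label}. The fixed coordinates of a $k$-face $X$ form a set $\lambda(X)$ of $d-k$ labels, and $X\subseteq Y$ if and only if $\lambda(Y)\subseteq\lambda(X)$. Vertices are $0$-faces. We say that $Y$ \emph{supplies} the label $z$ to $X$ if $\lambda(Y)\setminus\lambda(X)=\{z\}$. We will use two immediate facts.
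\begin{itemize}
\item If a vertex $v$ is not in $Y$, then $Y$ contains a neighbor of $v$ exactly when it supplies a label to $v$. The neighbor and the label determine each other.
\item If $Y$ contains a codimension-one face $X'$ of $X$ but does not contain $X$, then $Y$ supplies to $X$ the label in $\lambda(X')\setminus\lambda(X)$.
\end{itemize}

\section{Internally spanned subgraphs}\label{s-upper}

The case $k=2$ of the next lemma is essentially Lemma 5.1 of \cite{GHPS}. The inductive step refines their dimension reduction inequality: each hyperplane that opens lowers the threshold for the next one.

\begin{lemma}\label{internal}
Fix $\eps,a>0$, $k\ge2$ and $t\ge1$, and let $p=an^{-1-\eps}$. There is a $c>0$ such that $\sigma_t(k,p)\ge cn^{-\beta_k(t)}$ for large $n$.
\end{lemma}

\begin{proof}
Let $k=2$, and put $u=\lceil t/2\rceil$ and $v=\lfloor t/2\rfloor$. Divide the top half of the rows into $u$ groups of comparable size. For each $j\le u$, ask that the $j$th group contain a row $R_j$ with at least $u+1-j$ initial vertices in its left half. Divide the right half of the columns into $v$ groups in the same way. For each $l\le v$, ask that the $l$th group contain a column $C_l$ with at least $v+1-l$ initial vertices in its bottom half. These events are independent, and one that asks for $m$ vertices has probability at least $c'\min(1,n^{1-\eps m})$. So they all occur with probability at least $cn^{-\beta_2(t)}$.

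Suppose they do. By induction on $j+l$, the vertex $R_j\cap C_l$ opens, since it eventually has
\[
(u+1-j)+(l-1)+(v+1-l)+(j-1)=t
\]
open neighbors. Then $R_j$ has at least $t+1-j$ open vertices, so $R_1,\dots,R_u$ open in turn. So do $C_1,\dots,C_v$. Every other vertex now has $u+v=t$ open neighbors.

To pass from $k$ to $k+1$, divide $n$ parallel hyperplanes of $[n]^{k+1}$ into $t$ groups of comparable size. Ask that the $j$th group contain a hyperplane $H_j$ that is internally spanned with threshold $j$. This has probability at least $c\prod_{j\le t}\min(1,n^{1-\beta_k(j)})=cn^{-\beta_{k+1}(t)}$. Once $H_t,\dots,H_{j+1}$ are open, each vertex of $H_j$ has $t-j$ open neighbors outside $H_j$, and so $H_j$ opens. When all $t$ hyperplanes are open, everything opens.
\end{proof}

\begin{lemma}\label{upper}
Let $d\ge3$, $\theta\ge2$, $2\le i\le d$ and $\alpha=1+\eps(i,d)$. Then $\underline G(a)>0$ for all $a>0$, and $\underline G(a)\to1$ as $a\to\infty$.
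\end{lemma}

\begin{proof}
If $i<d$, there are $n^{d-i}$ disjoint $i$-faces. Each is internally spanned, independently, with probability at least $cn^{-(d-i)}$. If $i=d$, then $\beta_{d-1}(\theta)=1$ gives $\beta_d(\theta)=0$, and Lemma~\ref{internal} applies directly. In both cases $\underline G(a)>0$.

A configuration of density $an^{-\alpha}$ dominates the union of $\lfloor a\rfloor$ independent configurations of density $n^{-\alpha}$. Hence $1-\underline G(a)\le(1-\underline G(1))^{\lfloor a\rfloor}$.
\end{proof}

From now until the end of Section~\ref{s-high}, we assume $2\le i<d$ and $\theta\ge2$, and write $\eps=\eps(i,d)$. Call a nonempty set $S$ of vertices \emph{dense} if $|\Lambda(S)|\le(1+\eps)|S|$.

\begin{lemma}\label{reduce}
Suppose there is a constant $K$ such that, for all $n>\theta$, every subset of $[n]^d$ that spans an $i$-face contains a dense set of at most $K$ vertices. Then $1+\eps$ is the exact exponent for $(i,d)$. If $i=d-1$, it is also the exact exponent for $(d,d)$.
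\end{lemma}

\begin{proof}
There are $O(n^{(1+\eps)s})$ dense sets of each size $s\le K$. So when $p=an^{-1-\eps}$, the expected number of them inside $A$ is at most $\mu=C(a+\dots+a^K)$. This gives $\overline G(a)\le\mu$. By Harris's inequality \cite{Har}, the probability that $A$ contains none of them is at least $\prod_S(1-p^{|S|})\ge e^{-2\mu}$ for large $n$. Thus $\overline G(a)<1$. Since $P_d\le P_i$, the same bounds hold for the whole torus. Lemma~\ref{upper} gives the rest.
\end{proof}

\section{A dominating process}\label{s-process}

In this section and the next two, $n>\theta$ and $A\subseteq[n]^d$ is deterministic. The basic idea is that, when a vertex has enough open neighbors, we declare all lines through it open. The initial vertices that were used lie on these lines and are never counted again. By itself this rule is slightly too generous at odd thresholds, so we add three variants of it.

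\subsection*{Parameters}

Put $\kappa=\lceil1/\eps\rceil$ and $\delta=\kappa\eps-1\in[0,\eps)$. We have $\theta\ge2\kappa$. Indeed, $\beta_i(\theta)\ge1$ forces $\beta_2(\theta)\ge1$, while $2\le\theta\le2\kappa-1$ would give $\beta_2(\theta)\le\delta<\eps<1$.

Let $b_k=\beta_k$, except that $b_2(2\kappa-1)=0$. The increment $b_2(t)-b_2(t-1)$ is $0$ for $t<2\kappa$, is $2\delta$ for $t=2\kappa$, and is $\eps\lceil t/2\rceil-1\ge\delta+\eps$ for $t>2\kappa$. Hence every $b_k$ is convex and nondecreasing on $\mathbb Z$. Define
\[
\theta_2=2\kappa-1,\qquad \theta_k=\max\{t:\beta_k(t)=0\}\quad(k\ge3),\qquad r_k=\theta-\theta_k\quad(2\le k\le i),
\]
and $r_{i+1}=0$. Then $b_k(t)=0$ for $t\le\theta_k$, and $1\le r_k\le\theta$ for $2\le k\le i$.

For $t\ge2\kappa$ put
\[
T_1(t)=\lfloor t/2\rfloor+1,\quad T_2(t)=2\lceil t/2\rceil,\quad T_3(t)=t+\lfloor t/2\rfloor,\quad T_4(t)=4\lfloor t/2\rfloor+1 .
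\]
For $t<2\kappa$ put $T_w(t)=T_w(2\kappa)-(2\kappa-t)$. Each $T_w$ is nondecreasing, with increments at most $4$.

\begin{lemma}\label{seed}
If $t\ge2\kappa$ and $1\le w\le4$, then $\eps T_w(t)-w\ge b_2(t)-b_2(t-w)$.
\end{lemma}

\begin{proof}
Let $u=t-w$ and $N=\sum_{j=u+1}^t\lceil j/2\rceil$. By inspection, $T_w(t)\ge N$ always, $T_w(t)\ge N+1$ if $u$ is odd, and $T_4(2\kappa)=N+3$. On the other hand, $b_2(t)-b_2(u)-(\eps N-w)$ vanishes if $u\ge2\kappa$ or $u=2\kappa-2$. For $u=2\kappa-1$, $2\kappa-3$ and $2\kappa-4$, it equals $\delta$, $\eps-\delta$ and $2(\eps-\delta)$, respectively. The last case occurs only when $w=4$ and $t=2\kappa$. Since $0\le\delta<\eps$, the inequality follows in every case.
\end{proof}

\subsection*{Definition of the process}

The process creates \emph{objects} one at a time. An object $O$ has a \emph{rank}, a \emph{weight} $w(O)$, and one or two faces called its \emph{centers}, as follows.
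\begin{center}
\begin{tabular}{ccl}
\hline
Rank & Weight & Centers\\
\hline
1 & 1 & one line\\
1 & 2 & one vertex\\
1 & 3 & two adjacent vertices\\
1 & 4 & two vertices at distance 2\\
$k$, where $2\le k\le i$ & 1 & one $k$-face\\
\hline
\end{tabular}
\end{center}
Objects of rank 1 are called \emph{seeds}. An object of rank $k$ \emph{floods} every $k$-face that contains one of its centers. Its \emph{bases} are the $(k+1)$-faces that contain one of its centers; there are at most $d^2$ of them. Let $\Lambda(O)$ be the set of labels of its centers, and put $\Lambda(W)=\bigcup_{O\in W}\Lambda(O)$ for a family $W$ of objects. Every base $B$ of $O$ satisfies
\begin{equation}\label{base}
\lambda(B)\subseteq\Lambda(O),\qquad |\Lambda(O)|=|\lambda(B)|+w(O).
\end{equation}
An object \emph{helps} a face if one of its bases contains that face. It helps a set of faces, or another object, if it helps one of those faces or one of that object's centers.

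At any stage, a face is \emph{covered} if it lies in a face flooded so far. For a face or a pair of vertices $C$, let $h(C)$ be the total weight of the existing objects that help $C$, and put $t(C)=\theta-h(C)$. If $C$ is a line, a vertex or a pair of vertices, let $m(C)$ be the number of uncovered vertices of $A$ on the lines that a seed with centers $C$ would flood. A prospective object with centers $C$, all uncovered, is \emph{eligible} if
\begin{itemize}
\item it has rank $k\ge2$ and $h(C)\ge r_k$; or
\item it is a seed of weight $w$ and $m(C)\ge T_w(t(C))$.
\end{itemize}
At each step we create an eligible object of the largest possible rank. We stop when an object of rank $i$ has been created, or when nothing is eligible. Every step covers a new face, so the process stops.

When a seed is created, it takes \emph{ownership} of exactly $\max(T_w(t(C)),0)\le2\theta+1$ of the vertices counted by $m(C)$. These vertices become covered, so no vertex is owned twice. Each has at most one label that is not a label of its owner. Therefore, if $S(W)\subseteq A$ is the set of vertices owned by a nonempty family $W$ of objects, then
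\begin{equation}\label{dense}
\eps|S(W)|\ge|\Lambda(W)|\quad\Longrightarrow\quad S(W)\text{ is dense}.
\end{equation}

\begin{lemma}\label{dominate}
If $A$ spans an $i$-face, then the process creates an object of rank $i$.
\end{lemma}

\begin{proof}
Suppose it does not, and consider the final stage, at which nothing is eligible. For an uncovered face $X$, let $s(X)$ be the number of labels supplied to $X$ by flooded faces. If a face $Y$ flooded by $O$ supplies $z$ to $X$, then the face with labels $\lambda(Y)\setminus\{z\}$ is a base of $O$ containing $X$. All labels supplied by $O$ lie in $\Lambda(O)\setminus\lambda(X)$, so by \eqref{base} there are at most $w(O)$ of them. Hence $s(X)\le h(X)$. For a vertex $v$, the number $s(v)$ counts its covered neighbors.

Call an uncovered vertex $u\notin A$ \emph{ripe} if $m(u)+s(u)\ge\theta$. For a ripe $u$ we have $T_2(t(u))>m(u)\ge\theta-s(u)\ge t(u)$. By the definition of $T_2$, this forces
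\begin{equation}\label{ripe}
t(u)\text{ is odd},\qquad t(u)>2\kappa,\qquad m(u)=t(u),\qquad s(u)=h(u).
\end{equation}

\emph{Step 1: an uncovered neighbor $v\notin A$ of a ripe vertex $u$ has $m(v)+s(v)\le\theta-2$.}
Let $\ell$ be the line through $u$ and $v$, and let $z_u,z_v$ be their labels in the direction of $\ell$. We first show that an object $O$ that helps both $u$ and $v$ also helps $\ell$.

Suppose not. A base of $O$ containing $u$ then has the label $z_u$, and so does the center $x$ that it contains. Likewise some center $x'$ has the label $z_v$. Thus $O$ has two centers and $w(O)\ge3$. A base containing $x'$ lacks the label $z_u$, so if it contained $u$ it would contain $\ell$. Hence the lines through $x'$ supply nothing to $u$. The lines through $x$ supply at most two labels, because $x$ and $u$ are coplanar. So $O$ supplies fewer than $w(O)$ labels to $u$, contrary to $s(u)=h(u)$.

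It follows that $t=t(\{u,v\})$ satisfies $t+t(\ell)=t(u)+t(v)$. Also $t(\ell)\ge t(u)\ge\max(t,2\kappa)$. The line $\ell$ is not eligible, so $m(\ell)\le\lfloor t(\ell)/2\rfloor$. If $m(v)+s(v)\ge\theta-1$, then $m(v)\ge t(v)-1$, and \eqref{ripe} gives
\[
m(\{u,v\})=m(u)+m(v)-m(\ell)\ge t-1+\lceil t(\ell)/2\rceil\ge t+\lfloor t(u)/2\rfloor\ge T_3(t).
\]
This would make $\{u,v\}$ eligible, which proves Step 1. In particular, no line contains two ripe vertices.

\emph{Step 2: no vertex $v\notin A$ has two ripe neighbors $u,u'$.}
By Step 1 they would be at distance 2. They have two common neighbors, one of which is $v\notin A$. So by \eqref{ripe},
\[
m(\{u,u'\})\ge t(u)+t(u')-1\ge T_4\bigl(\min(t(u),t(u'))\bigr)\ge T_4\bigl(t(\{u,u'\})\bigr),
\]
and $\{u,u'\}$ would be eligible.

\emph{Step 3.} Let $Z$ consist of $A$, the covered vertices and the ripe vertices. By Steps 1 and 2, a vertex outside $Z$ has fewer than $\theta$ neighbors in $Z$. Thus every vertex that ever opens lies in $Z$.

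Every $i$-face is uncovered. An uncovered $k$-face $X$ with $2\le k\le i$ has $s(X)<r_k\le\theta$, so it contains an uncovered $(k-1)$-face. Hence every $i$-face contains an uncovered line $\ell$. This line has at most $h(\ell)$ covered vertices, at most $T_1(t(\ell))-1\le t(\ell)-1$ uncovered vertices of $A$, and at most one ripe vertex. The total is at most $\theta<n$. So no $i$-face lies in $Z$, a contradiction.
\end{proof}

\section{Open two-dimensional subgraphs}\label{s-planes}

When $i=2$, it is enough to follow connected groups of seeds as they merge. Inductions of this type were used for graph bootstrap percolation in \cite{BBM}.

\begin{proof}[Proof of Theorem~\ref{planes}]
The formula for $\eps(2,d)$ holds because $\beta_2(\theta)$ is the maximum, over $0\le q\le\theta$, of $\sum_{j=\theta-q+1}^{\theta}(\eps\lceil j/2\rceil-1)$. It remains to verify the hypothesis of Lemma~\ref{reduce} for $i=2$.

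Let $A$ span a plane. At each stage of the process, join two seeds if they share a base, and call the components \emph{clusters}. The weight $w(\mathcal C)$ of a cluster is the sum of the weights of its seeds. By \eqref{base} and connectivity,
\begin{equation}\label{clabels}
|\Lambda(\mathcal C)|\le d-2+w(\mathcal C).
\end{equation}
By Lemma~\ref{dominate}, some plane becomes eligible, and the seeds that help it lie in one cluster. So there is a first time at which a cluster has weight at least $r_2$.

Put $g(x)=b_2(\theta)-b_2(\theta-x)$. This function is concave and nondecreasing with $g(0)=0$, and hence subadditive. We claim that, up to and including that time, every cluster satisfies
\begin{equation}\label{cluster}
\eps|S(\mathcal C)|-w(\mathcal C)\ge g(w(\mathcal C)).
\end{equation}
Suppose a new seed of weight $w$ joins $q\ge0$ clusters of weights $x_1,\dots,x_q$. Each of these is at most $R=r_2-1=\theta-2\kappa$. Let $x=\sum_jx_j$. Every seed that helps the new one shares a base with it, so the new seed owns at least $T_w(\theta-x)$ vertices. By induction, the left side of \eqref{cluster} for the merged cluster is at least
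\begin{equation}\label{merge}
\sum_jg(x_j)+\eps T_w(\theta-x)-w.
\end{equation}

If $x\le R$, then subadditivity and Lemma~\ref{seed} bound \eqref{merge} below by
\[
g(x)+b_2(\theta-x)-b_2(\theta-x-w)=g(x+w).
\]
If $x>R$, then $R\ge1$. The increments of $b_2$ above $2\kappa$ are at least $\eps$, so $g(R)\ge\eps R$. Concavity now gives
\[
\sum_jg(x_j)\ge\frac xR\,g(R)\ge g(R)+\eps(x-R).
\]
By Lemma~\ref{seed} and the definition of $T_w$ below $2\kappa$,
\[
\eps T_w(\theta-x)-w=\eps T_w(2\kappa)-w-\eps(x-R)\ge b_2(2\kappa)-\eps(x-R).
\]
So \eqref{merge} is at least $g(R)+b_2(2\kappa)=b_2(\theta)\ge g(x+w)$. This proves \eqref{cluster}.

The first cluster $\mathcal C$ of weight at least $r_2$ has $g(w(\mathcal C))=b_2(\theta)=d-2$. By \eqref{clabels}, \eqref{cluster} and \eqref{dense}, the set $S(\mathcal C)$ is dense. A new seed joins at most $d^2$ clusters, one for each of its bases. Therefore $|S(\mathcal C)|\le(2\theta+1)(d^2\theta+4)$.
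\end{proof}

\section{Open subgraphs of higher dimension}\label{s-high}

We now take $\theta$ large in terms of $d$. Objects of different ranks then have costs of very different sizes, and this will let us control help from outside. Put
\[
L_k=(4/\eps)^{2^{1-k}},\qquad \Delta_1=\eps,\qquad \Delta_k=b_k(\theta)-b_k(\theta-1)\quad(2\le k\le i).
\]

\begin{lemma}\label{scales}
As $\theta\to\infty$ with $d$ fixed, we have $\eps\to0$ and
\begin{equation}\label{thetaeq}
\theta=2/\eps+L_2+\dots+L_{i-1}+\sqrt{d-i}\,L_i+O(1).
\end{equation}
Moreover, $r_k=\Theta(L_k)$ for $2\le k\le i$, and $\Delta_k=\Theta(1/L_k)$ for $1\le k\le i$.
\end{lemma}

\begin{proof}
For each fixed positive value of the parameter in \eqref{beta}, $\beta_i(\theta)\to\infty$. Hence $\eps\to0$. We show by induction on $k\ge2$ that, for any constant $C$ and uniformly for $1\le x\le CL_k$,
\begin{equation}\label{incr}
b_k(\theta_k+x)-b_k(\theta_k+x-1)=2L_k^{-2}(x+O(1)).
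\end{equation}
For $k=2$ both sides equal $\eps x/2+O(\eps)$. Given \eqref{incr}, summation yields
\begin{equation}\label{quad}
b_k(\theta_k+x)=L_k^{-2}(x^2+O(x)).
\end{equation}
Since $\theta_{k+1}$ is the largest $t$ with $b_k(t)\le1$, we get $\theta_{k+1}-\theta_k=L_k+O(1)$. Within distance $CL_{k+1}=C\sqrt{L_k}$ of $\theta_{k+1}$, the increments of $b_k$ are therefore $2L_k^{-1}(1+O(L_k^{-1/2}))$. So
\[
b_k(\theta_{k+1}+x)-1=2L_{k+1}^{-2}(x+O(1))\qquad(1\le x\le CL_{k+1}),
\]
which is \eqref{incr} for $k+1$.

Finally, $b_i(\theta)=d-i$ and \eqref{quad} give $r_i=\sqrt{d-i}\,L_i+O(1)$. Together with $\theta_2=2/\eps+O(1)$, this proves \eqref{thetaeq} and the estimate for $r_k$. The estimate for $\Delta_k$ follows from \eqref{incr}.
\end{proof}

By Lemma~\ref{scales}, we can choose $\theta_0(d)$ so that $\theta\ge\theta_0(d)$ implies
\begin{equation}\label{large}
\Delta_1\le\dots\le\Delta_i\le\frac1{16d^2},\qquad r_2\ge\dots\ge r_i,\qquad r_{k+1}\Delta_k\le\frac1{10d^2}\quad(1\le k\le i).
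\end{equation}
We assume this for the rest of the section. Note also that $b_k(\theta)\ge1$ for $2\le k\le i$, and that all increments of $b_k$ up to $\theta$ are at most $\Delta_k$.

\begin{lemma}\label{loads}
Let $O$ be an object of rank $k$. Let $B$ be an $l$-face containing a center of $O$, where $\max(k,2)\le l\le i$. Just before $O$ is created, write $h(B)=\mu(B)+y(B)$, where $\mu(B)$ is the total weight of the objects that have $B$ as a base. Then
\[
y(B)\le dr_{l+1},\qquad \mu(B)\le r_l+3,\qquad\text{and}\qquad h(B)<r_l\ \text{ if }l>k.
\]
The earlier objects that help a seed have total weight at most $d^2r_2$. Every object is helped by at most $M=d^2\theta$ earlier objects.
\end{lemma}

\begin{proof}
A face containing a center of $O$ is uncovered at that time. Higher ranks have priority, so $h(B)<r_l$ if $l>k$. An object counted by $y(B)$ has a base strictly containing $B$, and so it helps one of the at most $d$ faces of dimension $l+1$ that contain $B$. If $l<i$, each of these has $h<r_{l+1}$. If $l=i$, there is no such object.

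The last object counted by $\mu(B)$ has rank $l-1$, so $h(B)<r_l$ just before it was created. This gives $\mu(B)\le r_l+3$. Finally, an object that helps a seed helps one of the at most $d^2$ bases of that seed. The bound $M$ follows from these estimates.
\end{proof}

\subsection*{Histories}

Fix an object $O_0$. Its \emph{history} $W$ is the smallest family that contains $O_0$ and, with each object, contains all earlier objects that help it. Histories play the role of the witness sets of \cite{BBM}.

A label of $O\in W$ is \emph{new} if it is not a label of any later object in $W$. Each $O\ne O_0$ helps a later object in $W$, so by \eqref{base} it has at most $w(O)$ new labels. Call $O\ne O_0$ \emph{regular} if it has exactly $w(O)$ new labels. All other objects, including $O_0$, are \emph{irregular}. Let $I$ be the number of irregular objects other than $O_0$. Then
\begin{equation}\label{count}
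|\Lambda(W)|\le|\Lambda(O_0)|+\sum_{O\ne O_0}w(O)-I.
\end{equation}
The labels of a regular object $O$ that are not new define a base $F(O)$. By \eqref{base}, this is the only base of $O$ that contains a center of a later object in $W$.

We give each $O\in W$ a set of faces, its \emph{territory}.
\begin{itemize}
\item If $O$ is regular, its territory consists of the faces of dimension between $2$ and $i$ that contain a center of $O$ but do not contain $F(O)$. Those other than the center of $O$ are called \emph{side faces}.
\item If $O$ is irregular of rank at least $2$, its territory is its center alone. An irregular seed has empty territory.
\end{itemize}
A face in the territory of $O$ contains no center of a later object in $W$. In the first case this is because the face has a new label of $O$, and in the second because $O$ floods it. Consequently, \emph{territories are disjoint}.

The \emph{list} of a face $B$ in the territory of $O$ consists of the objects created before $O$ that have $B$ as a base. They all belong to $W$, and their total weight is $\mu(B)$. A regular object $O'$ can appear only in the list of $F(O')$. An irregular object appears in at most $d^2$ lists, and $O_0$ appears in none. Let $J(O)$ be the number of entries in the lists of the side faces of $O$, and put $J=\sum_OJ(O)$.

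We now define a \emph{value} $V(O)$ for each $O\in W$, in order of creation. Put $\eta=4\Delta_i$. An entry $O'$ in a list \emph{pays} $V(O')-w(O')$ if it is regular, and pays $\eta$ otherwise. The \emph{income} of a face is the total paid by its list. Set
\[
V(O)=\eps|S(\{O\})|+(\text{total income of the territory of }O)-\eps J(O).
\]

\begin{lemma}\label{value}
Let $O\in W$ have rank $k$ and weight $w$.
\begin{enumerate}
\item[(a)] If $O$ is regular, and $x=h(F(O))$ just before $O$ is created, then
\[
V(O)-w\ge b_{k+1}(\theta-x)-b_{k+1}(\theta-x-w)\ge0.
\]
\item[(b)] If $O$ is irregular, then $V(O)\ge w-1/2$.
\item[(c)] If $k=i$, then $V(O)\ge d-i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the time of creation. Let $B$ be an $l$-face in the territory of $O$, and write $\mu=\mu(B)$ and $y=y(B)$. Let $\mu_j$ be the total weight of the first $j$ entries in its list. When the $j$th entry was created, $h(B)$ was at most $y+\mu_{j-1}$. So this entry pays at least
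\[
b_l(\theta-y-\mu_{j-1})-b_l(\theta-y-\mu_j).
\]
For a regular entry this follows from (a) and convexity, and for an irregular one from $\eta\ge4\Delta_l$. Summing over $j$ gives
\begin{equation}\label{income}
\text{income of }B\ \ge\ b_l(\theta-y)-b_l(\theta-y-\mu).
\end{equation}
By Lemma~\ref{loads} and \eqref{large},
\begin{equation}\label{half}
b_l(\theta-y)\ge b_l(\theta)-dr_{l+1}\Delta_l\ge1/2.
\end{equation}
If $k\ge2$ and $B$ is the center of $O$, then $y+\mu\ge r_k$ by eligibility. The last term in \eqref{income} then vanishes, and
\begin{equation}\label{center}
\text{income of the center}\ \ge\ b_k(\theta-y).
\end{equation}

For $k\ge2$, part (b) follows from \eqref{center} and \eqref{half}. For (c), note that $O=O_0$, that $y=0$, and that $b_i(\theta)=d-i$. For an irregular seed, Lemmas \ref{loads} and \ref{seed} give
\[
V(O)\ge\eps T_w(\theta-d^2r_2)\ge\eps T_w(\theta)-4d^2r_2\eps\ge w-1/2.
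\]

It remains to prove (a). Here $k<i$. If $B$ is a side face, then $l\ge k+1$, and so $\mu<r_l$. The right side of \eqref{income} is concave in $\mu$, vanishes at $\mu=0$, and is at least $1/2$ at $\mu=r_l$. Hence the income of $B$ is at least
\[
\frac{\mu}{2r_l}\ge\frac{\mu}{2r_{k+1}}\ge5\Delta_k\mu\ge(4\Delta_k+\eps)\mu .
\]
Let $\nu$ be the sum of $\mu(B)$ over the side faces of $O$. Since $J(O)\le\nu$, the side faces contribute at least $4\Delta_k\nu$ to $V(O)$, even after $\eps J(O)$ is subtracted.

An earlier object that helps $O$ does so through a base that contains $F(O)$, or is a side face, or is the center of $O$. Also $x<r_{k+1}$ by Lemma~\ref{loads}, that is, $\theta-x>\theta_{k+1}$.

If $O$ is a seed, the objects that help it thus have weight at most $x+\nu$. So
\[
V(O)\ge\eps T_w(\theta-x-\nu)+4\eps\nu\ge\eps T_w(\theta-x).
\]
As $\theta-x\ge2\kappa$, Lemma~\ref{seed} gives (a).

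If $k\ge2$, the center of $O$ has $y\le x+\nu$. By \eqref{center},
\[
V(O)\ge b_k(\theta-x-\nu)+4\Delta_k\nu\ge b_k(\theta-x).
\]
Since $\theta-x>\theta_{k+1}$, the recursion \eqref{beta} gives $b_k(\theta-x)-1=b_{k+1}(\theta-x)-b_{k+1}(\theta-x-1)$. This proves (a).
\end{proof}

\begin{lemma}\label{surplus}
We have $\eps|S(W)|-|\Lambda(W)|\ge V(O_0)-|\Lambda(O_0)|+\eps J+I/4$.
\end{lemma}

\begin{proof}
Sum the definition of $V(O)$ over $W$. A regular object pays at most once, and its payment is nonnegative by Lemma~\ref{value}(a). The irregular objects pay at most $d^2\eta I\le I/4$ in total. Thus
\[
\sum_{O\in W}V(O)\le\eps|S(W)|-\eps J+\sum_{O\text{ regular}}\bigl(V(O)-w(O)\bigr)+I/4 .
\]
Cancel the values of the regular objects, and apply Lemma~\ref{value}(b) to the irregular objects other than $O_0$. This gives
\[
\eps|S(W)|\ge V(O_0)+\sum_{O\ne O_0}w(O)+\eps J-3I/4 .
\]
Now subtract \eqref{count}.
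\end{proof}

\begin{lemma}\label{size}
We have $|W|\le(M+1)^{i+1}(1+I+J)$.
\end{lemma}

\begin{proof}
Mark every irregular object, every earlier object that helps an irregular one, and every entry in the list of a side face. At most $(M+1)(I+1)+J$ objects are marked.

Let $O'$ be unmarked, and let $O$ be the latest object in $W$ that $O'$ helps. Both are regular, and $F(O')$ contains a center of $O$. It does not contain $F(O)$, for then $O'$ would help an object in $W$ later than $O$. It is not a side face of $O$, because $O'$ is unmarked. So $F(O')$ is the center of $O$, and the rank of $O$ is one more than the rank of $O'$.

It follows that every object leads to a marked one by a chain of fewer than $i$ such steps. Each object has at most $M$ earlier helpers, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
It suffices to verify the hypothesis of Lemma~\ref{reduce} for each $2\le i<d$. By Lemma~\ref{size}, there is a $K_0=K_0(d,\theta)$ such that $|W|>K_0$ implies $\eps J+I/4\ge d+2$.

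Let $A$ span an $i$-face. Following the scale selection idea of Aizenman and Lebowitz \cite{AL}, let $O_0$ be the first object that has rank $i$ or has a history of more than $K_0$ objects. It exists by Lemma~\ref{dominate}. Its history $W$ consists of $O_0$ and the histories of at most $M$ earlier objects. Thus $|W|\le MK_0+1$ and $|S(W)|\le(2\theta+1)(MK_0+1)$.

If $O_0$ has rank $i$, then $V(O_0)\ge d-i=|\Lambda(O_0)|$. Otherwise $V(O_0)\ge0$ and $\eps J+I/4\ge d+2\ge|\Lambda(O_0)|$. In both cases Lemma~\ref{surplus} and \eqref{dense} show that $S(W)$ is dense.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{expansion}]
Let $i<d$. By \eqref{thetaeq}, $4/\eps=2\theta+O(\sqrt\theta)$, and so $L_k=(2\theta)^{2^{1-k}}+O(1)$ for $k\ge2$. If $\Sigma$ denotes the expression in parentheses in the corollary, then $2/\eps=\theta-\Sigma+O(1)$. Since $\Sigma=O(\sqrt\theta)$, inverting gives the expansion. The expansion for $i=d$ is the same as that for $i=d-1$. Finally, for $i\le d-2$,
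\[
\ac(i,d)-\ac(i+1,d)\sim2\bigl(\sqrt{d-i}-1\bigr)(2\theta)^{2^{1-i}}\theta^{-2}>0.\qedhere
\]
\end{proof}

\section{Existence of critical exponents}\label{s-exist}

Say that a face is \emph{derivable} from a set $S$ if it is obtained from the vertices of $S$ by finitely many uses of two rules:
\begin{enumerate}
\item[(R1)] a face contained in a derivable face is derivable;
\item[(R2)] a face to which derivable faces supply $\theta$ distinct labels is derivable.
\end{enumerate}

\begin{lemma}\label{derive}
In $[n]^d$ with $n\ge\theta$, and in $\N^d$, a face is spanned by $S$ if and only if it is derivable from $S$.
\end{lemma}

\begin{proof}
In (R2), a vertex of the face either lies in a supplying face or has $\theta$ distinct neighbors in the supplying faces. So derivable faces open. Conversely, (R2) shows that every vertex that opens is derivable. A nonderivable face of positive dimension has fewer than $\theta$ derivable faces of codimension one. By induction it contains a nonderivable vertex, which never opens.
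\end{proof}

Derivations are preserved by enlarging the torus and by renaming the labels within each direction. In the proof below we keep a bounded dense part of each derivation and replace the rest by disjoint copies. This device comes from \cite{KMN}.

\begin{proof}[Proof of Theorem~\ref{exist}]
Let $p=n^{-\alpha}$. Suppose first that $\alpha<\alpha^*$. Choose $S\in\mathcal S_i$ with $|\Lambda(S')|>\alpha|S'|$ for all nonempty $S'\subseteq S$. The number $N$ of renamed copies of $S$ in $A$ satisfies
\[
\frac{\operatorname{Var}N}{(\mathbb EN)^2}=O\Bigl(\sum_{\emptyset\ne S'\subseteq S}n^{\alpha|S'|-|\Lambda(S')|}\Bigr)\to0 .
\]
For large $n$ every copy spans an $i$-face, so $P_i(p)\to1$.

Now suppose that $\alpha>\gamma>\alpha^*$, and put $K=\max(1,d/(\alpha-\gamma))$. By a first moment bound, with probability tending to $1$,
\begin{equation}\label{sparse}
|\Lambda(S)|\ge\alpha|S|\quad\text{for all }S\subseteq A\text{ with }|S|\le\theta K.
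\end{equation}
We show that no such $A$ spans an $i$-face when $n\ge\theta$.

A \emph{certificate} for a face $X$ of $[n]^d$ is a pair $(D,E)$ of finite subsets of $\N^d$ with the following properties:
\begin{itemize}
\item $D\subseteq A$ and $|D|\le K$;
\item $X$, extended to $\N^d$, is derivable from $D\cup E$;
\item every $E'\subseteq E$ has at least $\gamma|E'|$ labels outside $\lambda(X)\cup\Lambda(D)$.
\end{itemize}
Call the labels of $E$ outside $\lambda(X)\cup\Lambda(D)$ \emph{free}. They can be renamed so as to avoid any given finite set.

We claim that every face derivable from $A$ has a certificate. For $v\in A$, take $(\{v\},\emptyset)$. For (R1), keep the certificate and rename its free labels to lie outside $[d]\times[n]$.

For (R2), take certificates $(D_j,E_j)$, $1\le j\le\theta$, for the faces that supply labels to $X$. Rename their free labels to be disjoint from each other and from $[d]\times[n]$. Let $D^+=\bigcup_jD_j$. Choose $D\subseteq D^+$ to minimize $|\lambda(X)\cup\Lambda(D)|-\gamma|D|$, and put $E=(D^+\setminus D)\cup\bigcup_jE_j$. Comparing $D$ with the empty set and using \eqref{sparse} gives $(\alpha-\gamma)|D|\le d$, so $|D|\le K$. By minimality, each $D'\subseteq D^+\setminus D$ has at least $\gamma|D'|$ labels outside $\lambda(X)\cup\Lambda(D)$. These are distinct from the free labels of the sets $E_j$. Hence $(D,E)$ is a certificate for $X$, and the claim follows.

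If $A$ spanned an $i$-face, its certificate would give $D\cup E\in\mathcal S_i$. By \eqref{sparse}, every $S'\subseteq D\cup E$ would satisfy
\[
|\Lambda(S')|\ge\alpha|S'\cap D|+\gamma|S'\cap E|\ge\gamma|S'|.
\]
This contradicts $\gamma>\alpha^*$. Therefore $P_i(p)\to0$.
\end{proof}

\section{Further questions and conjectures}\label{s-open}

For $d\ge4$, $i\ge3$ and $\theta<\theta_0(d)$, we know that the exponent exists and lies between $1+\eps(i,d)$ and $1+\eps(2,d)$. We have not determined it in general, and we have not estimated $\theta_0(d)$. By Remark~\ref{needed}, the lower bound is not always the answer.

\begin{question}
For which $(\theta,i,d)$ is the critical exponent equal to $1+\eps(i,d)$? Is the supremum in Theorem~\ref{exist} always attained?
\end{question}

It is conjectured in \cite{GHPS} that $n^{\ac}\pc(i,d)$ converges and that $P_i(an^{-\ac})$ has a limit for each $a$. In the range of Theorems \ref{planes} and \ref{main} we have proved the conjectured order of magnitude, but not this convergence.

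\begin{question}
In that range, is $\underline G=\overline G$? What is the limit for $d=3$ and $\theta\ge4$?
\end{question}

\end{document}
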